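# A short proof of the Cerveau–Lins Neto theorem on formal integrating factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerveau and Lins Neto proved that a germ of codimension one holomorphic foliation has a formal integrating factor if it has a formal symmetry of infinite order modulo the leaf-preserving ones. We give a short, elementary proof. The iterates of a power of the symmetry are interpolated in a ring of exponential polynomials that are determined by their values at the integers. One differentiation then gives the integrating factor. The proof needs no Jordan decomposition of diffeomorphisms, no linearization, no embedding theorem and no algebraic groups.

## 1. Statement

Let $\mathcal O\subset\widehat{\mathcal O}$ be the rings of convergent and formal complex power series in $x_1,\dots,x_n$, with maximal ideals $\mathfrak m$ and $\widehat{\mathfrak m}$. Let $\mathcal F$ be a germ of codimension one foliation at $0\in\mathbb C^n$, defined by
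$$\Omega=\sum_{i=1}^n a_i\,dx_i,\qquad a_i\in\mathcal O,\qquad \Omega\wedge d\Omega=0,$$
with singular set of codimension at least two. A *formal integrating factor* is a nonzero $f\in\widehat{\mathcal O}$ such that $\Omega/f$ is closed.

We use the groups defined in [CL].

* $\widehat{\mathrm{Iso}}(\mathcal F)$ consists of the formal diffeomorphisms $\phi$ of $(\mathbb C^n,0)$ with $\phi^*\Omega=u\,\Omega$ for some unit $u\in\widehat{\mathcal O}$.
* $\mathrm{Fix}(\mathcal F)$ consists of the convergent ones that send each leaf into itself. If $Y$ is a holomorphic vector field with $Y(0)=0$ and $\Omega(Y)=0$, its flow moves points along their leaves, so its time-one map lies in $\mathrm{Fix}(\mathcal F)$. We use no other elements of this group.
* $\widehat{\mathrm{Fix}}(\mathcal F)$ is the formal completion of $\mathrm{Fix}(\mathcal F)$. It consists of the formal diffeomorphisms whose $r$-jet is, for every $r$, the $r$-jet of an element of $\mathrm{Fix}(\mathcal F)$.

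**Theorem 1** ([CL, Theorem 1]). *If $\widehat{\mathrm{Iso}}(\mathcal F)/\widehat{\mathrm{Fix}}(\mathcal F)$ has an element of infinite order, then $\Omega$ has a formal integrating factor.*

We prove it in the following more precise form.

**Theorem 2.** *Let $\phi\in\widehat{\mathrm{Iso}}(\mathcal F)$. Let $\Gamma\subset\mathbb C^*$ be the group generated by the eigenvalues of $D\phi(0)$, and let $N$ be the order of its torsion subgroup. Then $\phi^N\in\widehat{\mathrm{Fix}}(\mathcal F)$, or $\Omega$ has a formal integrating factor.*

The number $N$ is finite because $\Gamma$ is a finitely generated abelian group. So Theorem 2 implies Theorem 1.

## 2. Earlier work and what is new

**The original proof.** The proof in [CL, §§2.1–2.2] uses the following ingredients.

1. A formal diffeomorphism has a Jordan decomposition $\phi=\phi_S\circ\phi_U$, with $\phi_S$ formally linearizable and $\phi_U$ unipotent.
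2. If $\phi$ preserves $\mathcal F$, so do both factors. This is taken from Berthier, Cerveau and Meziani [BCM].
3. The factor $\phi_U$ is the time-one map of a formal flow whose coefficients are polynomial in time.
4. That flow preserves $\mathcal F$.
5. After linearization, the Zariski closure of $\langle\phi_S\rangle$ preserves $\mathcal F$. It has finitely many components, and its identity component is covered by one-parameter subgroups.

The first three are quoted without proof. For each of the two factors, the argument ends with Lie's classical observation that an infinitesimal symmetry not tangent to the leaves gives an integrating factor.

**A shorter route through the literature.** I know of no other written proof of Theorem 1, but one can be assembled from known results. Binyamini [B, Corollary 16] proved that $\phi^N$, with the same $N$ as above, is the time-one map of a formal flow. He starts from Arnold's observation that the Taylor coefficients of $\phi^k$ are exponential polynomials in $k$ ([A]; see also Seigal and Yakovenko [SY]). He deduces that the Zariski closures of $\langle\phi\rangle$ in the jet groups stabilize. He then uses the exponential map of the identity component of the resulting algebraic group.

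The generator can be taken in the Lie algebra of the Zariski closure of $\langle\phi\rangle$ (see [LRSV, §4]). After checking that $\widehat{\mathrm{Iso}}(\mathcal F)$ is Zariski closed, one finds that the flow preserves $\mathcal F$, and Lie's observation applies. This route avoids the two factors but still rests on algebraic groups.

**What is new.** The contribution of this note is the proof. We show that Arnold's observation, which is only the first step of the route just described, is enough if the logarithms of the eigenvalues are chosen compatibly. The interpolating functions then lie in a *ring* whose elements are determined by their values on $\mathbb N$. Polynomial identities among the iterates therefore persist for complex time. This gives both the flow and the invariance of $\mathcal F$, and replaces all five ingredients above, as well as the algebraic groups of the second route.

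We also prove that the time-one map of a *formal* vector field tangent to $\mathcal F$ lies in $\widehat{\mathrm{Fix}}(\mathcal F)$ (Step 4). Both earlier routes need this. It is asserted in [CL, Proposition 3] for nilpotent fields, but argued there only in the convergent case.

Besides the observations of Arnold and Lie, both proved again below, two ideas have precedents. Passing from integer to complex time is the method of [CL, Corollary 2.1] in the unipotent case, where the coefficients are polynomials and the flow is already given. Our condition on logarithms is akin to the absence of weak resonances in the embedding theorems of Zhang [Z] and Ribón [R].

## 3. Proof of Theorem 2

Write $\mathbb N=\{0,1,2,\dots\}$. We use two textbook facts.

**(A) Linear recurrences.** *The sequences $(k^j\gamma^k)_{k\in\mathbb N}$, for $j\in\mathbb N$ and $\gamma\in\mathbb C^*$, are linearly independent. If $T$ is an invertible complex matrix, each entry of $T^k$ is a linear combination of those for which $\gamma$ is an eigenvalue of $T$.*

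Independence holds because, for a nonzero polynomial $p$, the sequence $p(k)\gamma^k$ is a generalized eigenvector of the shift with eigenvalue $\gamma$. The second assertion is the binomial formula for $(\gamma+(T-\gamma))^k$ on each generalized eigenspace of $T$.

**(B) Krull's intersection theorem** [AM, Corollary 10.19]. *Every ideal $J\subset\mathcal O$ satisfies $J=\bigcap_\ell\,(J+\mathfrak m^\ell)$.*

By truncating formal coefficients, this gives $J\widehat{\mathcal O}\cap\mathcal O=J$.

### Step 1. A ring of functions determined by their values on $\mathbb N$

The group $\Gamma^N=\{\gamma^N:\gamma\in\Gamma\}$ is finitely generated and torsion-free, hence free abelian. Choose a basis, and choose one logarithm of each basis element. These logarithms generate an additive group $\Lambda\subset\mathbb C$ such that $\exp:\Lambda\to\Gamma^N$ is bijective. Let
$$E=\operatorname{span}_{\mathbb C}\{\,t^je^{\lambda t}: j\in\mathbb N,\ \lambda\in\Lambda\,\}.$$
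Since $\Lambda$ is a group, $E$ is a $\mathbb C$-algebra of entire functions of $t$. It is stable under translations of $t$. Since the numbers $e^\lambda$, $\lambda\in\Lambda$, are distinct, (A) gives:
$$\textit{an element of $E$ that vanishes on $\mathbb N$ vanishes identically.}\tag{$*$}$$

### Step 2. Interpolating the iterates

Put $\psi=\phi^N$. For $r\ge1$, let $T$ be the invertible operator $g\mapsto g\circ\psi$ on the finite-dimensional space $\widehat{\mathcal O}/\widehat{\mathfrak m}^{r+1}$. It is block triangular with respect to degree, and its diagonal blocks are the maps $g\mapsto g\circ D\psi(0)$ on homogeneous polynomials. Its eigenvalues are therefore products of eigenvalues of $D\psi(0)$, so they lie in $\Gamma^N=\exp\Lambda$.

The Taylor coefficients of $\psi^k$ of degree at most $r$ are entries of $T^k$ in the monomial basis. By (A) and $(*)$, each Taylor coefficient of $\psi^k$, as a function of $k\in\mathbb N$, extends to a unique element of $E$. These extensions are the coefficients of a family of formal maps $\psi_t$, $t\in\mathbb C$, without constant term, such that
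$$\psi_k=\psi^k\qquad(k\in\mathbb N).$$

We claim that for all $s,t\in\mathbb C$,
$$\Omega\wedge\psi_t^*\Omega=0,\qquad \psi_{s+t}-\psi_s\circ\psi_t=0.\tag{1}$$
Both identities hold for $s,t\in\mathbb N$, the first because $\psi^k\in\widehat{\mathrm{Iso}}(\mathcal F)$. Each Taylor coefficient of a left-hand side is a polynomial in finitely many coefficients of $\psi_s$, $\psi_t$ and $\psi_{s+t}$. It thus belongs to $E$ as a function of either variable when the other is fixed. Apply $(*)$ in $t$ with $s\in\mathbb N$ fixed, and then in $s$ with $t\in\mathbb C$ fixed. This proves (1).

Let $X=\partial_t\psi_t|_{t=0}$, the derivative being taken coefficientwise. This is a formal vector field with $X(0)=0$. Differentiate the first identity in (1) at $t=0$ and the second at $s=0$. Since $\psi_0=\mathrm{id}$, we obtain
$$\Omega\wedge L_X\Omega=0,\qquad \partial_t\psi_t=X\circ\psi_t.\tag{2}$$
Set $f=\Omega(X)\in\widehat{\mathcal O}$.

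### Step 3. If $f\ne0$, then $f$ is an integrating factor

Cartan's formula reads $i_Xd\Omega=L_X\Omega-df$. With (2), it gives
$$0=i_X(\Omega\wedge d\Omega)=f\,d\Omega-\Omega\wedge(L_X\Omega-df)=f\,d\Omega-df\wedge\Omega .$$
The last expression is $f^2\,d(\Omega/f)$, so $\Omega/f$ is closed.

### Step 4. If $f=0$, then $\phi^N\in\widehat{\mathrm{Fix}}(\mathcal F)$

Fix $r\geq1$. Let $P$ be the Taylor polynomial of $X$ of order $r$, and let $J=\mathfrak m^{r+1}\cdot(a_1,\dots,a_n)\subset\mathcal O$. By (B),
$$\Omega(P)=\Omega(P-X)\in \mathcal O\cap J\widehat{\mathcal O}=J.$$
Hence $\Omega(P)=\Omega(Z)$ for a holomorphic vector field $Z$ with components in $\mathfrak m^{r+1}$. The holomorphic field $Y=P-Z$ satisfies $\Omega(Y)=0$ and has the same $r$-jet as $X$. In particular $Y(0)=0$, so its time-one map lies in $\mathrm{Fix}(\mathcal F)$.

By (2), the $r$-jet of $\psi_t$ and the $r$-jet of the flow of $Y$ both solve
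$$\dot y=j^r(P\circ y),\qquad y|_{t=0}=\mathrm{id}.$$
This is a polynomial differential equation on the finite-dimensional space of $r$-jets of maps fixing $0$. By uniqueness, the two solutions agree at $t=1$. Thus $\phi^N=\psi_1$ has the same $r$-jet as an element of $\mathrm{Fix}(\mathcal F)$. As $r$ is arbitrary, $\phi^N\in\widehat{\mathrm{Fix}}(\mathcal F)$. $\blacksquare$

## 4. Remarks

**The closed form is invariant.** When $f\neq0$, the form $\Omega/f$ is preserved by $\phi$ itself. Indeed, $\phi\circ\psi_t=\psi_t\circ\phi$ holds for $t\in\mathbb N$, hence for all $t$ by $(*)$. Differentiating at $t=0$ gives $D\phi\cdot X=X\circ\phi$. If $\phi^*\Omega=u\,\Omega$, it follows that $f\circ\phi=(\phi^*\Omega)(X)=uf$. Therefore $\phi^*(\Omega/f)=\Omega/f$.

**Why Step 1 is needed.** An arbitrary flow through a symmetry need not preserve the foliation. For example, the identity is the time-one map of $(x,y)\mapsto(e^{2\pi it}x,y)$, and this flow does not preserve the foliation $d(x+y)=0$. Passing to $\phi^N$ and taking logarithms on a basis keeps functions such as $e^{2\pi it}-1$ out of $E$.

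**The construction is explicit.** Take $\Omega=x\,dy-2y\,dx$ and $\phi(x,y)=(2x,\,4y+x^2)$, so that $\phi^*\Omega=8\Omega$. This map is neither unipotent nor linearizable. Here $N=1$, and with $\Lambda=\mathbb Z\log2$ we find
$$\psi_t=\Big(2^tx,\ 4^t\big(y+\tfrac t4x^2\big)\Big),\qquad X=(\log 2)\,(x\partial_x+2y\partial_y)+\tfrac14x^2\partial_y .$$
So $f=x^3/4$ and $\Omega/f=4\,d(y/x^2)$.

## References

Numbered statements refer to the arXiv versions where these are listed.

[A] V. I. Arnold, *Bounds for Milnor numbers of intersections in holomorphic dynamical systems*, in Topological Methods in Modern Mathematics, Publish or Perish, 1993.

[AM] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[B] G. Binyamini, *Finiteness properties of formal Lie group actions*, arXiv:1405.5567.

[BCM] M. Berthier, D. Cerveau and R. Meziani, *Transformations isotropes des germes de feuilletages holomorphes*, J. Math. Pures Appl. 78 (1999).

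[CL] D. Cerveau and A. Lins Neto, *The isotropy group of a foliation: the local case*, arXiv:2006.01761.

[LRSV] L. López-Hernanz, J. Ribón, F. Sanz Sánchez and L. Vivas, *Stable manifolds of biholomorphisms in $\mathbb C^n$ asymptotic to formal curves*, arXiv:2002.07102.

[R] J. Ribón, *Embedding smooth and formal diffeomorphisms through the Jordan–Chevalley decomposition*, arXiv:1107.3601.

[SY] A. L. Seigal and S. Yakovenko, *Local dynamics of intersections: V. I. Arnold's theorem revisited*, arXiv:1303.0472.

[Z] X. Zhang, *The embedding flows of $C^\infty$ hyperbolic diffeomorphisms*, arXiv:1407.7949.
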